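\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1truein]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rg}{\mathbf{G}_n}
\newcommand{\prob}[1]{\mathsf{P}[#1]}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\FOM}[1]{\mathrm{FO}[\mathrm{Mod}_{#1}]}
\DeclareMathOperator{\emb}{emb}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\aut}{aut}

\title{On modular convergence laws for sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
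First-order logic with a quantifier that counts modulo $m$ has no zero-one law. Kolaitis and Kopparty proved a substitute for prime $m$ and constant $p$: the probability that $G(n,p)$ satisfies a given sentence converges along every residue class of $n$ modulo $m$. Whether this \emph{modular convergence law} extends to sparse random graphs was left open by them and by DeMarco, Kahn, and Redlich. We prove that it holds throughout the regime of the Shelah--Spencer zero-one law, that is, for $p=n^{-\alpha+o(1)}$ with any irrational $\alpha>0$. The modulus may be any prime power. For sentences with two variables, we prove the law for every modulus whenever $np(1-p)/\ln n\to\infty$.
\end{abstract}

\section{Introduction}

Zero-one laws are among the basic facts about random graphs. Let $\rg=G(n,p)$ be the graph on $[n]=\{1,\ldots,n\}$ whose edges appear independently with probability $p=p(n)$. An event holds \emph{with high probability (whp)} if its probability tends to $1$. For constant $p$, every first-order sentence about adjacency and equality is either true whp or false whp \cite{GKLT,Fagin}. Shelah and Spencer \cite{ShelahS} proved that this remains so for $p=n^{-\alpha}$ with irrational $\alpha$; see also \cite{LuczakS,Spencer-b}.

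The picture changes once the logic can count. Let $\FOM m$ be first-order logic extended by the quantifiers ``the number of vertices $y$ such that $\psi$ is congruent to $i$ modulo $m$''. The sentence ``the number of vertices is even'' has no limiting probability. The sentence ``the number of edges is divisible by $3$'' has limiting probability $1/3$ in $G(n,1/2)$. We say that a set of sentences of $\FOM m$ obeys the \emph{modular convergence law} on $\rg$ if for each of its sentences $\varphi$ there are numbers $a_0,\ldots,a_{m-1}$ such that
$$
\prob{\rg\models\varphi}\to a_i\quad\text{as }n\to\infty\text{ with }n\equiv i\pmod m.
$$

Kolaitis and Kopparty \cite{KolaitisK} established this law for $\FOM m$ when $m$ is prime and $p$ is constant. Their proof has two halves:
\begin{itemize}
\item the counts of fixed connected subgraphs are equidistributed modulo $m$, and
\item whp, residues of subgraph counts decide the truth of a sentence.
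\end{itemize}
They proposed to investigate what happens when $p\to0$. DeMarco, Kahn, and Redlich \cite{DKR} extended the first half to sparse random graphs. They left the second half, and with it the law itself, open, pointing out that the quantifier elimination of \cite{KolaitisK} depends on properties of $G(n,p)$ that fail for sparse graphs. To our knowledge, no modular convergence law has been proved for $p=n^{-\alpha}$ with $0<\alpha<1$. Our first result settles the problem for all irrational exponents.

\begin{theorem}\label{thm:sparse}
Let $\alpha>0$ be irrational, let $p=n^{-\alpha+o(1)}$, and let $m$ be a power of a prime~$q$.
\begin{enumerate}[\bf 1.]
\item $\FOM m$ obeys the modular convergence law on $\rg$. The limits are rational, their denominators are powers of $q$, and they depend on $p$ only through~$\alpha$.
\item For each sentence $\varphi$ there is $d$ such that, whp, the truth value of $\varphi$ in $\rg$ is a fixed function of $n\bmod m$ and of the numbers, modulo $q^d$, of copies of the connected graphs with at least two and at most $d$ vertices.
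\end{enumerate}
\end{theorem}

Sparseness causes two difficulties. First, an existential quantifier can have a bounded number of witnesses, and a residue can overlook them. For instance, if $1/2<\alpha<1$, then some pairs of vertices have two common neighbors while most have none, and parity does not tell these cases apart. Second, when witnesses are numerous, we must find one that is in general position in the sense of Shelah and Spencer and also carries prescribed residues.

Our treatment of the second difficulty resembles an argument of Kiselev, Kupavskii, Verbitsky, and Zhukovskii \cite{KKVZ}. They classify the vertices of $G(n,1/2)$ by residues of degrees and show that these isomorphism-invariant labels are practically independent of a large induced subgraph. The reason is that, once this subgraph is fixed, the edges exposed later produce all possible residues with nearly the same probability. In \cite{KKVZ} this makes room for a covering code inside an unlabeled graph. Here we use a similar independence to prescribe a subgraph and the residues around it separately. The proof proceeds as follows.
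\begin{itemize}
\item We fix the subgraph induced on many candidate witnesses. The remaining edges make the residues of rooted subgraph counts at all candidates almost uniform and independent. Hence some candidate has any residues we wish.
\item We compare tuples of vertices by their rooted subgraph counts modulo high powers of $q$. The base-$q$ digits of these counts are polynomials of bounded degree in the edges, which takes care of modular quantifiers.
\item Sufficiently many digits determine a bounded number exactly. This overcomes the first difficulty.
\end{itemize}
The notions of safe, rigid, and generic extensions are due to Shelah and Spencer. Representing formulas by polynomials follows \cite{KolaitisK}, and reading digits off binomial coefficients is a standard device in circuit complexity \cite{BeigelT}. Our equidistribution estimate combines the bound of Babai, Nisan, and Szegedy \cite{BNS} with a two-round exposure, as in \cite{DKR}.

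Kolaitis and Kopparty also asked about arbitrary moduli, where the polynomial method meets the same obstacle as it does for circuits with gates modulo $6$. We do not solve that problem. However, the method of \cite{KKVZ} needs no polynomials, and it handles all moduli for sentences with two variables (which may be requantified).

\begin{theorem}\label{thm:two}
Let $m\ge2$ be any integer and let $np(1-p)/\ln n\to\infty$. Then the two-variable sentences of $\FOM m$ obey the modular convergence law on $\rg$. The limits are rational and do not depend on~$p$.
\end{theorem}

\begin{remark}
The irrationality assumption in Theorem \ref{thm:sparse} cannot simply be dropped. For suitable rational $\alpha\in(0,1)$ there are first-order sentences whose probability is close to $0$ and close to $1$ on arbitrarily long intervals of values of $n$ \cite{ShelahS,Spencer-b}.
\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:sparse} also applies to constant $p$; see Remark \ref{rem:dense}. In that case it extends the law of \cite{KolaitisK} from primes to prime powers.
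\end{remark}

\section{Preliminaries}

In this section and the next, an irrational $\alpha>0$ is fixed and $p=n^{-\alpha+o(1)}$. For a set $S$ of vertices of a graph, let $e(S)$ be the number of edges inside $S$, and put
$$
\delta(S)=|S|-\alpha\,e(S),\qquad \delta(S/X)=\delta(S)-\delta(X)\quad\text{for }X\subseteq S.
$$
The number $\delta(S/X)$ does not depend on the edges inside $X$, and it is nonzero if $S\ne X$. Let $X\subseteq D$, and call the elements of $D\setminus X$ the \emph{new vertices}. The set $D$ is
\begin{itemize}
\item \emph{safe over $X$} if $\delta(S/X)>0$ whenever $X\subsetneq S\subseteq D$;
\item \emph{rigid over $X$} if $D\neq X$ and $\delta(D/S)<0$ whenever $X\subseteq S\subsetneq D$.
\end{itemize}
No new vertex $z$ of a rigid set is isolated, as the choice $S=D\setminus\{z\}$ shows. A set $X$ is \emph{$d$-closed} if no set with at most $d$ new vertices is rigid over $X$. A graph is \emph{$d$-sparse} if $\delta(S)\ge0$ for all $S$ with $|S|\le d$.

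A \emph{pattern over $X$} is a graph $F$ with $X\subseteq V(F)$ and no edges inside $X$. The vertices in $X$ are its \emph{roots}, and the others are \emph{free}. We identify patterns that are isomorphic by a map fixing every root. A bijection $\beta:X\to X'$ turns $F$ into a pattern $\beta F$ over $X'$. A pattern is \emph{safe} if $V(F)$ is safe over $X$, and \emph{reduced} if no free vertex is isolated. It is \emph{basic} if it is safe and reduced and its free vertices span a nonempty connected graph.

If $X\subseteq V(G)$, an \emph{embedding} of $F$ in $G$ is an injective map that fixes the roots and sends edges to edges. Its image, as a subgraph, is a \emph{copy} of $F$. We write $\emb_G(F)$ and $\sub_G(F)$ for the numbers of embeddings and copies. Thus $\emb_G(F)=\aut(F)\sub_G(F)$, where $\aut(F)$ counts the automorphisms of $F$ that fix every root.

The next two lemmas are versions of facts from \cite{ShelahS,Spencer-b}. We prove them in the form that we need.

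\begin{lemma}\label{lem:closure}\hfill
\begin{enumerate}[\bf 1.]
\item If $X\subseteq D$, then there is $S$ with $X\subseteq S\subseteq D$ such that $D$ is safe over $S$, and $S$ either equals $X$ or is rigid over $X$.
\item A $d$-closed set $D\supseteq X$ contains every set that is rigid over $X$ and has at most $d$ new vertices.
\item If $X$ is $d$-closed in $G$, then $\emb_G(F)=0$ for every pattern $F$ over $X$ that has at most $d$ free vertices and is not safe.
\item For all $k$ and $d$ there is $K=K(k,d)\ge k$ such that, in a $K$-sparse graph, every set of size at most $k$ lies in a $d$-closed set of size at most $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, choose $S$ minimizing $\delta(S)$.

For part 2, suppose that $T$ is rigid over $X$ and $T\not\subseteq D$. If $D\subseteq S\subsetneq D\cup T$, then $\delta(D\cup T/S)\le\delta(T/T\cap S)<0$. So $D\cup T$ is rigid over $D$, and $T$ must have more than $d$ new vertices.

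For part 3, the vertex set of a copy of $F$ would not be safe over $X$, and part 1 would give a rigid set inside it.

For part 4, let $\eta>0$ be the least positive value of $\alpha e-v$ over integers $e\geq0$ and $1\le v\le d$. Enlarge the given set by rigid sets with at most $d$ new vertices for as long as possible. Each step lowers $\delta$ by at least $\eta$. With $K=k+d(\lfloor k/\eta\rfloor+1)$, sparseness stops the process after at most $k/\eta$ steps.
\end{proof}

Let $H$ be a pattern over $X$ with set of free vertices $Y$. An embedding $\phi$ of $H$ in $G$ is \emph{$d$-generic} if the following two conditions hold.
\begin{enumerate}[(G1)]
\item Every edge of $G$ that lies inside $X\cup\phi(Y)$ and meets $\phi(Y)$ is the image of an edge of $H$.
\item If $T$ is rigid over $X\cup\phi(Y)$ and has at most $d$ new vertices, then no new vertex of $T$ has a neighbor in $\phi(Y)$.
\end{enumerate}
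In the situation of (G2), the new vertices of $T$ together with $X$ form a set that is rigid over $X$. Therefore,
\begin{equation}\label{eq:closed}
\text{if $X$ is $d$-closed and $\phi$ is $d$-generic, then $X\cup\phi(Y)$ is $d$-closed.}
\end{equation}
Embeddings or copies are called \emph{disjoint} if they have no common vertex outside the roots.

\begin{lemma}\label{lem:generic}
For every $d$ there is $c>0$ such that the following holds whp. The graph $\rg$ is $d$-sparse, and every safe pattern with at most $d$ roots, chosen anywhere in $[n]$, and with between $1$ and $d$ free vertices has at least $n^c$ pairwise disjoint $d$-generic embeddings.
\end{lemma}

\begin{proof}
The expected number of subgraphs with $v\le d$ vertices and $e>v/\alpha$ edges is $n^{v-\alpha e+o(1)}=o(1)$, which gives sparseness. Up to the names of the roots, there are finitely many patterns to consider. Fix one of them, $H$, with roots $X$ and free vertices $Y$, and put $w=\delta(V(H)/X)$.

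We use one estimate twice. Let $F$ be a pattern of bounded size, let $Z\subseteq[n]$ be a set of bounded size containing its roots, and condition on the edges inside $Z$. Then, for each $S\subseteq V(F)$ containing the roots,
\begin{equation}\label{eq:step}
\E\,|\{\text{embeddings $\psi$ of $F$}:\psi^{-1}(Z)=S\}|\le n^{\delta(V(F)/S)+o(1)}.
\end{equation}

We first bound $\emb_{\rg}(H)$ from below. Its mean is $\mu=n^{w+o(1)}$. Janson's inequality \cite[Theorem 2.14]{JLR} gives
$\prob{\emb_{\rg}(H)\le\mu/2}\le\exp(-\mu^2/(8\Delta))$,
where $\Delta$ is the expected number of ordered pairs of embeddings, possibly equal, that share an edge. (If $H$ has no edges, there is nothing to prove.) Such a pair shares a vertex outside $X$. By \eqref{eq:step} and safety, $\Delta\le\mu^2n^{-\Omega(1)}$. Hence, whp, $H$ has at least $n^{w-o(1)}$ embeddings for every choice of the roots.

For an upper bound, let $\lambda(F)$ be the maximum of $\delta(V(F)/S)$ over all $S$ containing the roots of $F$. Applying \eqref{eq:step} $j$ times, we get $\E\emb_{\rg}(F)^j\le n^{j\lambda(F)+o(1)}$. Fix $\varepsilon>0$ and take a large constant $j$. Markov's inequality shows that, whp, $\emb_{\rg}(F)\le n^{\lambda(F)+\varepsilon}$ for every choice of the roots. We apply this to three finite families of patterns.
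\begin{enumerate}[(a)]
\item $F$ is $H$ with one more edge meeting $Y$.
\item $F$ is $H$ with one free vertex made a root, and with the edges between roots deleted.
\item $F$ is $H$ extended by a set $Z$ of at most $d$ vertices and by edges meeting $Z$, so that $V(F)$ is rigid over $X\cup Y$ and some edge joins $Y$ to $Z$.
\end{enumerate}
In each case $\lambda(F)<w$. For (a) and (b) this follows from $\delta(V(H)/S)<w$ for $S\supsetneq X$. For (c), write $S=X\cup Y_1\cup Z_1$ with $Y_1\subseteq Y$ and $Z_1\subseteq Z$. Then
$$
\delta(V(F)/S)=w+\delta(V(F)/X\cup Y\cup Z_1)-\delta(X\cup Y_1/X)-\alpha\,e(Y\setminus Y_1,Z_1),
$$
where $e(\cdot,\cdot)$ counts the edges between two sets. None of the three corrections to $w$ is positive. The first is negative unless $Z_1=Z$, the second is negative unless $Y_1=\emptyset$, and in the remaining case the third is negative.

An embedding of $H$ that is not $d$-generic extends to an embedding of a pattern of type (a) or (c). Thus there is $c>0$ such that, whp and for all $X$, at most $n^{w-2c}$ embeddings are not $d$-generic, and, by (b), at most $n^{w-2c}$ pass through any given vertex outside $X$. A greedy choice completes the proof.
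\end{proof}

For an integer $Q\ge2$, write $\chi_Q(t)=\exp(2\pi\mathrm{i}\,t/Q)$. By Fourier inversion, if a random vector $s\in\Z_Q^N$ satisfies $|\E\chi_Q(\lambda\cdot s)|\le\varepsilon$ for all $\lambda\ne0$, then its distribution is within $Q^N\varepsilon$ of uniform in total variation. We bound these expectations by the argument of \cite{BNS}.

\begin{lemma}\label{lem:bias}
Fix $Q\ge2$, $e\ge1$, and $\rho\in(0,1)$. Let $\xi_{ij}$, for $i\in[r]$ and $j\in[e]$, be independent Bernoulli variables with mean $\rho$. Let
$$
P=b\sum_{i=1}^r\prod_{j=1}^e\xi_{ij}+P_0,
$$
where $b\not\equiv0\pmod Q$ and $P_0$ is any integer polynomial of degree less than $e$. Then $|\E\chi_Q(P)|\le\exp(-\gamma r)$, where $\gamma>0$ depends only on $Q$, $e$, and $\rho$.
\end{lemma}

\begin{proof}
Split the variables into $e$ blocks according to $j$. Each monomial of $P_0$ misses a block. So $\chi_Q(P_0)$ is a product of $e$ functions of modulus $1$, the $j$-th of which does not depend on block $j$. Applying the Cauchy--Schwarz inequality once for each block removes these functions. With independent copies $\xi'_{ij}$ of the variables, we obtain
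$$
|\E\chi_Q(P)|^{2^e}\le\E\chi_Q\Big(b\sum_i\prod_j(\xi_{ij}-\xi'_{ij})\Big)
=\Big(1-(2\rho(1-\rho))^e\big(1-\cos\tfrac{2\pi b}Q\big)\Big)^r.
$$
The base of the last power lies in $[0,1)$.
\end{proof}

\section{Proof of Theorem \ref{thm:sparse}}

\subsection{Rich graphs}

For $X\subseteq D$, let $\cB_d(D,X)$ be the set of basic patterns over $D$ that have at most $d$ free vertices and have an edge meeting $D\setminus X$. Let $\cB_d$ be the set of basic patterns over $\emptyset$ with at most $d$ vertices. All these sets are finite.

\begin{definition}
A graph $G$ is \emph{$d$-rich} if it is $d$-sparse and has the following property. Let $X\subseteq V(G)$, let $H$ be a safe pattern over $X$ with at most $d$ vertices and at least one free vertex, and let $b:\cB_d(V(H),X)\to\Z_{q^d}$ be arbitrary. Then $H$ has a $d$-generic embedding $\phi$ in $G$ such that
$$
\sub_G(\phi F)\equiv b(F)\pmod{q^d}\quad\text{for all }F\in\cB_d(V(H),X).
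$$
\end{definition}

A $d$-rich graph is $d'$-rich for all $d'\le d$. The proof has three parts.
\begin{enumerate}[1.]
\item We show that $\rg$ is $d$-rich whp. The rest of the argument is essentially deterministic.
\item We introduce congruences between sets of vertices and describe them by polynomials.
\item We show that congruences between rich graphs preserve formulas.
\end{enumerate}

\subsection{Distribution of the residues}

\begin{lemma}\label{lem:rich}
For every $d$ the following holds.
\begin{enumerate}[\bf 1.]
\item $\rg$ is $d$-rich whp.
\item The vector $(\sub_{\rg}(F)\bmod q^d)_{F\in\cB_d}$ is asymptotically uniform on $\Z_{q^d}^{\cB_d}$.
\end{enumerate}
\end{lemma}

Part 2 is a case of the theorem of \cite{DKR}. We include it because it needs no extra work.

\begin{proof}
Put $Q=q^d$. Generate $G=\rg$ by first sampling $G^+=G(n,2p)$ and then keeping each edge independently with probability $1/2$. Fix a graph $G^+$ that satisfies the conclusion of Lemma \ref{lem:generic}. Then $G$ is $d$-sparse.

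Fix $X$, $H$, and $b$ as in the definition of richness, and write $\cB=\cB_d(V(H),X)$. Take $\ell=\lceil\ln^2n\rceil$ disjoint $d$-generic embeddings $\phi_1,\ldots,\phi_\ell$ of $H$ in $G^+$. Let $Y_i$ be the image of the free vertices under $\phi_i$, and put $U=X\cup Y_1\cup\ldots\cup Y_\ell$.

\begin{claim}\label{cl:indep}
Conditionally on any value of $G[U]$, the vector
$$
s=\big(\sub_G(\phi_iF)\bmod Q\big)_{i\in[\ell],\,F\in\cB}
$$
is within $\exp(-\Omega(\ln^3n))$ of uniform in total variation.
\end{claim}

\begin{proof}
The vector $s$ has $O(\ln^2n)$ coordinates. So it suffices to show that $|\E\chi_Q(\lambda\cdot s)|\le\exp(-\Omega(\ln^3n))$ for every $\lambda\ne0$.

Among the pairs $(i,F)$ with $\lambda_{i,F}\ne0$, choose one for which the number $e$ of edges of $F$ is largest. By Lemma \ref{lem:generic}, $G^+$ contains $r=\lceil\ln^3n\rceil$ disjoint copies of $\phi_iF$ whose free vertices avoid $U$. Call them the \emph{reserve}. They have $re$ edges, none of which lies inside $U$. Condition on all edges of $G$ outside the reserve. Then $\lambda\cdot s$ is a polynomial in the $re$ remaining edge indicators. Each copy in $G^+$ of a pattern $\phi_jF'$ with $\lambda_{j,F'}\ne0$ contributes at most one monomial, of degree at most $e$.

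Suppose that such a copy contributes a monomial of degree exactly $e$. Then all of its edges belong to the reserve. The copy has an edge meeting $Y_j$, and no reserve edge meets $Y_j$ for $j\ne i$. Hence $j=i$. The free vertices of the copy are therefore free vertices of the reserve. Since they span a connected graph, they lie in a single reserve copy. Both copies have $e$ edges and no isolated free vertices, so they coincide and $F'=F$.

Thus the part of $\lambda\cdot s$ of degree $e$ is $\lambda_{i,F}$ times the sum of the $r$ monomials of the reserve copies. Lemma \ref{lem:bias} gives the required bound.
\end{proof}

Say that $\phi_i$ \emph{survives} if all edges of the corresponding copy of $H$ are kept. These events are independent, have a fixed positive probability, and are determined by $G[U]$. By Chernoff's bound, $\Omega(\ell)$ of the embeddings survive with probability $1-\exp(-\Omega(\ell))$. A surviving embedding is $d$-generic in $G$, because a violation of (G1) or (G2) in $G$ would also be one in $G^+$.

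Given such a value of $G[U]$, Claim \ref{cl:indep} shows that the probability that no surviving embedding has the residues $b$ is at most
$$
(1-Q^{-|\cB|})^{\Omega(\ell)}+\exp(-\Omega(\ln^3n))=\exp(-\Omega(\ln^2n)).
$$
There are $O(n^d)$ choices of $X$, $H$, and $b$, and part 1 follows by the union bound.

For part 2, repeat the proof of Claim \ref{cl:indep} with $U=\emptyset$ and with the patterns in $\cB_d$. There is now no index $i$, and the connectedness argument is unchanged.
\end{proof}

\subsection{Congruences}

\begin{definition}
Let $X\subseteq V(G)$ and $X'\subseteq V(G')$. A \emph{$d$-congruence} is an isomorphism $\beta:G[X]\to G'[X']$ such that
$$
\emb_G(F)\equiv\emb_{G'}(\beta F)\pmod{q^d}
$$
for every reduced pattern $F$ over $X$ with at most $d$ free vertices.
\end{definition}

A $d$-congruence is also a $d'$-congruence for $d'\le d$. Below, tuples always consist of distinct vertices. Two tuples $\bar x$ in $G$ and $\bar x'$ in $G'$ are \emph{$d$-congruent} if $x_i\mapsto x'_i$ is a $d$-congruence. For each length of tuples, this equivalence relation has finitely many classes, which we call \emph{$d$-classes}. Since only reduced patterns are counted, adding isolated vertices to a graph does not change the class of a tuple.

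\begin{lemma}\label{lem:determine}
Let $\beta:G[D]\to G'[D']$ be an isomorphism, and let $X\subseteq D$.
\begin{enumerate}[\bf 1.]
\item If $\beta$ is a $d$-congruence, then so is its restriction to $X$.
\item Suppose that $D$ and $D'$ are $d$-closed, that the restriction of $\beta$ to $X$ is a $d$-congruence, and that $\sub_G(F)\equiv\sub_{G'}(\beta F)\pmod{q^d}$ for all $F\in\cB_d(D,X)$. Then $\beta$ is a $d$-congruence.
\item If $G$ and $G'$ are $d$-sparse and $\sub_G(F)\equiv\sub_{G'}(F)\pmod{q^d}$ for all $F\in\cB_d$, then the empty map is a $d$-congruence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a reduced pattern over $X$. Sorting its embeddings according to how they meet $D\setminus X$ gives
\begin{equation}\label{eq:restrict}
\emb_G(F)=\sum_\theta\varepsilon_\theta\emb_G(F_\theta).
\end{equation}
Here $\theta$ ranges over the injections from sets of free vertices of $F$ into $D\setminus X$. The pattern $F_\theta$ over $D$ is obtained by identifying each $u$ with $\theta(u)$ and deleting the edges inside $D$. The coefficient $\varepsilon_\theta$ is $1$ if all deleted edges are edges of $G$, and $0$ otherwise. Every $F_\theta$ is reduced, and $\varepsilon_\theta$ depends only on $G[D]$. This proves part 1. Note that the empty $\theta$ has coefficient $1$ and gives $F$ regarded as a pattern over $D$, while all other $F_\theta$ have fewer free vertices.

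For part 2, we prove the required congruence for each reduced pattern $F$ over $D$ by induction on the number of free vertices. If there are none, both counts equal $1$. If $F$ is not safe, both counts vanish by part 3 of Lemma \ref{lem:closure}.

Suppose that the free vertices split into two nonempty sets with no edge between them, and let $F_1$ and $F_2$ be the corresponding patterns over $D$. Then
$$
\emb_G(F_1)\emb_G(F_2)=\emb_G(F)+\sum_{F'}\emb_G(F'),
$$
where the sum is over the ways of identifying some free vertices of $F_1$, at least one, with distinct free vertices of $F_2$. The patterns $F_1$, $F_2$, and $F'$ are reduced and have fewer free vertices than $F$. The same identity holds in $G'$, so the induction hypothesis applies.

In the remaining case $F$ is basic. If it has an edge meeting $D\setminus X$, we multiply the assumed congruence by $\aut(F)$. If not, $F$ comes from a pattern over $X$ by adding isolated roots. Then \eqref{eq:restrict} expresses $\emb_G(F)$ through a count over $X$ and counts with fewer free vertices, and all of these agree in $G$ and $G'$ modulo $q^d$.

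In a $d$-sparse graph the empty set is $d$-closed. So part 3 follows by the same induction, in which the hypothesis now covers every basic pattern.
\end{proof}

Consider functions $f(G,\bar x)\in\F_q$ defined for all graphs $G$ and all tuples $\bar x$ of a given length. We call $f$ a \emph{polynomial invariant of degree at most $d$} if
\begin{enumerate}[(a)]
\item $f$ is invariant under isomorphisms;
\item $f$ does not change when an isolated vertex is added to $G$;
\item for each fixed vertex set and fixed $\bar x$, the function $f$ is a polynomial of degree at most $d$ in the edge indicators.
\end{enumerate}
Every map $\F_q^t\to\F_q$ is a polynomial. Hence any $\F_q$-valued function of finitely many polynomial invariants is again a polynomial invariant.

\begin{lemma}\label{lem:poly}\hfill
\begin{enumerate}[\bf 1.]
\item A polynomial invariant of degree at most $d$, where $d\ge1$, is constant on $2d$-classes.
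\item Let $h(G,\bar x\bar z)$ be a polynomial invariant with values in $\{0,1\}$ that vanishes whenever a vertex of $\bar z$ is isolated. Let $N(G,\bar x)$ be the number of tuples $\bar z$ with $h(G,\bar x\bar z)=1$. Then every base-$q$ digit of $N$ is a polynomial invariant. Consequently, for every $t$ there is $d'$ such that $N\bmod q^t$ is constant on $d'$-classes.
\item The indicator function of each $d$-class is a polynomial invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1.} In the multilinear expansion of $f$ on a vertex set $V$, the monomial of an edge set $E$ has the coefficient
$$
\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}f((V,E'),\bar x).
$$
By (a) and (b), this depends only on the isomorphism type of the rooted graph formed by $\bar x$ and $E$. So $f$ is a linear combination, independent of $V$, of numbers $\sub_G(F)$ multiplied by indicators of edges inside $\bar x$. The patterns $F$ are reduced and have at most $d$ edges, hence at most $2d$ free vertices. Now $\aut(F)$ divides $(2d)!$, which is not divisible by $q^{2d}$. Therefore $\emb_G(F)\bmod q^{2d}$ determines $\sub_G(F)\bmod q$.

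\textbf{2.} By Lucas' theorem, the digit of $N$ in position $i$ is $\binom N{q^i}\bmod q$. This is the elementary symmetric polynomial of degree $q^i$ in the values $h(G,\bar x\bar z)$, so it satisfies (c) with degree at most $q^i\deg h$. Property (a) is clear. Property (b) holds because tuples containing the added vertex do not contribute to $N$. The last assertion follows from part 1.

\textbf{3.} For a reduced pattern $F$, the number $\emb_G(F)$ has the form considered in part 2, with $h$ a product of edge indicators. The $d$-class of $\bar x$ is a function of finitely many digits of such numbers and of the adjacencies inside $\bar x$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:sparse}}

In each of the next three claims, any larger value of $d'$ works as well.

\subsubsection{Modular quantifiers}

\begin{claim}\label{cl:mod}
For all $k$ and $d$ there is $d'$ with the following property. Let $\bar x$ in $G$ and $\bar x'$ in $G'$ be $d'$-congruent $k$-tuples, and let $|V(G)|\equiv|V(G')|\pmod m$. Then, for every $d$-class $\tau$ of $(k+1)$-tuples,
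$$
|\{y:\bar xy\in\tau\}|\equiv|\{y':\bar x'y'\in\tau\}|\pmod m.
$$
\end{claim}

\begin{proof}
Let $f$ be the indicator of $\tau$, which is a polynomial invariant by Lemma \ref{lem:poly}. Put $f_0(G,\bar x)=f(G+w,\bar xw)$, where $w$ is an added isolated vertex. Then $f_0$ and $h=(f-f_0)^2$ are polynomial invariants with values in $\{0,1\}$. By (a) and (b), $h(G,\bar xy)=0$ whenever $y$ is isolated. Let $N$ be the number of $y$ with $h(G,\bar xy)=1$. The number of $y$ with $\bar xy\in\tau$ equals $N$ if $f_0=0$, and it equals $|V(G)|-k-N$ if $f_0=1$. Since $m$ is a power of $q$, Lemma \ref{lem:poly} shows that both $f_0$ and $N\bmod m$ are constant on $d'$-classes for large $d'$. There are only finitely many $\tau$.
\end{proof}

\subsubsection{Existential quantifiers}

\begin{claim}\label{cl:rigid}
For all $k$, $\ell$, and $d$ there is $d'$ with the following property. Let $\beta:X\to X'$ be a $d'$-congruence from a $d'$-sparse graph $G$ to a graph $G'$, with $|X|\le k$. Let $S$ be rigid over $X$ with at most $\ell$ new vertices. Then $\beta$ extends to a $d$-congruence with domain $S$.
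\end{claim}

\begin{proof}
Let $\bar x$ and $\bar z$ enumerate $X$ and $S\setminus X$, and let $h$ be the indicator of the $d$-class of $\bar x\bar z$. All tuples in this class induce the same graph. So each of them is rigid over its first $|X|$ entries, and none of its remaining entries is isolated. Thus part 2 of Lemma \ref{lem:poly} applies to $h$.

Let $K=K(k,\ell)$ and take $d'\ge K$. By parts 2 and 4 of Lemma \ref{lem:closure}, all tuples counted by $N(G,\bar x)$ lie in one set of size at most $K$. Hence $1\le N(G,\bar x)\le K^\ell$. Choose $t$ with $q^t>K^\ell$. For large $d'$ we have
$$
N(G',\beta\bar x)\equiv N(G,\bar x)\not\equiv0\pmod{q^t},
$$
so $\beta\bar x$ extends to a tuple in the same $d$-class as $\bar x\bar z$. As there are finitely many classes, one $d'$ serves them all.
\end{proof}

\begin{claim}\label{cl:exists}
For all $k$ and $d$ there is $d'$ with the following property. Let $\beta:X\to X'$ be a $d'$-congruence between $d'$-rich graphs $G$ and $G'$, with $|X|\le k$. Then, for every $y\in V(G)$, the map $\beta$ extends to a $d$-congruence with domain $X\cup\{y\}$.
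\end{claim}

\begin{proof}
Let $K=K(k+1,d)$. Let $d_1\ge d$ be given by Claim \ref{cl:rigid} for the parameters $(K,d,d)$. Let $d'\ge\max\{K,d_1\}$ be given by the same claim for the parameters $(k,K,d_1)$.

Choose a $d$-closed set $D\supseteq X\cup\{y\}$ with $|D|\le K$, and choose $S$ between $X$ and $D$ as in part 1 of Lemma \ref{lem:closure}. The set $S$ is $d$-closed. Indeed, a set that is rigid over $S$ and has at most $d$ new vertices would lie in $D$ by part 2 of that lemma, contradicting the safety of $D$ over $S$.

Since $S$ equals $X$ or is rigid over $X$, the map $\beta$ extends to a $d_1$-congruence $\beta_1:S\to S'$. The set $S'$ is $d$-closed as well. Otherwise Claim \ref{cl:rigid}, applied to $\beta_1^{-1}$, would produce a rigid set over $S$ with at most $d$ new vertices.

If $D=S$, restricting $\beta_1$ finishes the proof. Otherwise, deleting the edges inside $S$ from $G[D]$ gives a safe pattern over $S$, which we move to $S'$ by $\beta_1$. By the richness of $G'$, this pattern has a $d$-generic embedding in $G'$ with any prescribed residues. We prescribe the residues found in $G$. By (G1), we obtain an isomorphism $\beta_2:G[D]\to G'[D']$ that extends $\beta_1$ and satisfies
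$$
\sub_G(F)\equiv\sub_{G'}(\beta_2F)\pmod{q^d}\quad\text{for all }F\in\cB_d(D,S).
$$
The set $D'$ is $d$-closed by \eqref{eq:closed}. By Lemma \ref{lem:determine}, $\beta_2$ is a $d$-congruence, and so is its restriction to $X\cup\{y\}$.
\end{proof}

\subsubsection{The limits}

\begin{claim}\label{cl:formula}
For every formula $\varphi$ of $\FOM m$ and every $k$ there is $d$ with the following property. Let $G$ and $G'$ be $d$-rich graphs whose orders are congruent modulo $m$, and let $\beta:X\to X'$ be a $d$-congruence with $|X|\le k$. Then, for every assignment $u$ of vertices of $X$ to the free variables of $\varphi$,
$$
G\models\varphi(u)\iff G'\models\varphi(\beta u).
$$
\end{claim}

\begin{proof}
We use induction on $\varphi$. Atomic formulas and Boolean connectives are immediate. Suppose that $\varphi$ is obtained by quantifying the variable $y$ in $\psi$, and let $d_0$ work for $\psi$ and $k+1$.

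For an existential quantifier, apply Claim \ref{cl:exists} with parameters $(k,d_0)$ to $\beta$ and to $\beta^{-1}$.

For a modular quantifier, let $\bar x$ enumerate $X$. If $d\ge d_0$, the witnesses in $X$ correspond under $\beta$ to the witnesses in $X'$. For a vertex $y$ outside $X$ or $X'$, the truth of $\psi$ depends only on the $d_0$-class of $\bar xy$ or $(\beta\bar x)y$, and the dependence is the same in both graphs. This is the induction hypothesis for the pairs $(G,G)$, $(G,G')$, and $(G',G')$. Summing the congruences of Claim \ref{cl:mod} over the classes in which $\psi$ holds, we see that the numbers of witnesses agree modulo $m$ when $d$ is large.
\end{proof}

Now let $\varphi$ be a sentence, and take $d$ from Claim \ref{cl:formula} with $k=0$. For a graph $G$, put $s(G)=(\sub_G(F)\bmod q^d)_{F\in\cB_d}$. By part 3 of Lemma \ref{lem:determine}, there is a function $\Phi:\Z_m\times\Z_{q^d}^{\cB_d}\to\{0,1\}$ such that every $d$-rich graph $G$ satisfies
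$$
G\models\varphi\iff\Phi(|V(G)|\bmod m,\,s(G))=1.
$$
Both $d$ and $\Phi$ depend only on $\varphi$, $m$, and $\alpha$. The members of $\cB_d$ are connected graphs with at least two vertices, and $\rg$ is $d$-rich whp. This proves part 2 of the theorem. By part 2 of Lemma \ref{lem:rich}, along $n\equiv i\pmod m$ we have
$$
\prob{\rg\models\varphi}\to q^{-d|\cB_d|}\sum_s\Phi(i,s),
$$
which proves part 1. \qed

\begin{remark}\label{rem:dense}
For constant $p\in(0,1)$, use the same definitions with $\alpha=0$. Then all patterns are safe, no set is rigid, and we may take $K(k,d)=k$. In the proof of Lemma \ref{lem:rich}, let $G^+$ be the complete graph and keep each edge with probability $p$. Choose any $\ell$ disjoint embeddings, and say that $\phi_i$ survives if it is an embedding in $G$ that satisfies (G1). Lemma \ref{lem:bias} applies with $\rho=p$, and the rest of the proof is unchanged.
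\end{remark}

\section{Proof of Theorem \ref{thm:two}}

In this section $m\ge2$ is arbitrary and $np(1-p)/\ln n\to\infty$.

\subsection{Degrees into the parts of a partition}

Let $V_1,\ldots,V_J$ be a partition of $[n]$ into nonempty parts. The \emph{degree array} of a graph is the element $a\in\Z_m^{[n]\times[J]}$ in which $a(v,i)$ is the number of neighbors of $v$ in $V_i$. Double counting of edges gives
\begin{equation}\label{eq:handshake}
\sum_{v\in V_i}a(v,j)=\sum_{v\in V_j}a(v,i)\quad(i<j),\qquad
\sum_{v\in V_i}a(v,i)\in2\Z_m.
\end{equation}
These conditions define a subgroup of index $I=m^{\binom J2}\gcd(2,m)^J$. The following lemma extends the equidistribution of degree residues proved in \cite{KKVZ}, and we use the same Fourier method.

\begin{lemma}\label{lem:array}
Fix $J$ and $\varepsilon>0$. Uniformly over partitions with all $|V_i|\ge\varepsilon n$ and over arrays $a$ satisfying \eqref{eq:handshake}, the degree array of $\rg$ equals $a$ with probability $(1+o(1))Im^{-nJ}$.
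\end{lemma}

\begin{proof}
For $i\le j$, consider the block of pairs $uv$ with $u\in V_i$ and $v\in V_j$. Different bl	ocks are independent and govern disjoint coordinates of the array, so we treat one block. Its characters are indexed by $x\in\Z_m^{V_i\cup V_j}$, and the corresponding Fourier coefficient is
$$
\prod_{uv}\big(1-p+p\,\chi_m(x_u+x_v)\big).
$$
Call a pair $uv$ \emph{bad} if $x_u+x_v\ne0$. Each bad pair contributes a factor of modulus at most $\exp(-\Omega(p(1-p)))$.

A character without bad pairs equals some $t$ on $V_i$ and $-t$ on $V_j$. There are $m$ such characters if $i<j$, and $\gcd(2,m)$ if $i=j$. They are trivial on arrays satisfying \eqref{eq:handshake} and give the main term of the inversion formula. It remains to show that the moduli of all other coefficients sum to $o(1)$.

Let $t$ and $t'$ be most frequent values of $x$ on $V_i$ and $V_j$, with $t=t'$ if $i=j$. If $t+t'\ne0$, there are $\Omega(n^2)$ bad pairs. Such characters contribute at most $m^n\exp(-\Omega(n^2p(1-p)))=o(1)$. If $t+t'=0$, then $x$ deviates from these values at some number $s\ge1$ of vertices. Each of them forms a bad pair with at least $\varepsilon n/m$ vertices that do not deviate. These characters contribute at most
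$$
m\sum_{s\ge1}(mn)^s\exp(-\Omega(snp(1-p)))=o(1).\qedhere
$$
\end{proof}

\subsection{Iterated residues}

Define finite sets of colors by $C_0=\{*\}$ and $C_{s+1}=\Z_m^{C_s}$. In a graph, put $c_0(v)=*$, and let $c_{s+1}(v)(i)$ be the number modulo $m$ of neighbors $w$ of $v$ with $c_s(w)=i$. Define surjections $\pi_s:C_{s+1}\to C_s$ by letting $\pi_0$ be constant and
$$
\pi_s(c)(j)=\sum_{i\in C_s:\ \pi_{s-1}(i)=j}c(i).
$$
By induction, $\pi_s(c_{s+1}(v))=c_s(v)$.

Fix $r$, and write $C=C_{r+1}$ and $J=|C_r|$, so that $|C|=m^J$. For a coloring $\sigma:[n]\to C$, let $N(\sigma)\in\Z_m^C$ record the sizes of its color classes modulo $m$. Call a graph \emph{typical} if every vertex has both a neighbor and a non-neighbor, other than itself, of every color in $C$ under $c_{r+1}$.

\begin{lemma}\label{lem:colors}
The graph $\rg$ is typical whp. The vector $N(c_{r+1})$ is asymptotically uniform on a set $\Omega_n\subseteq\Z_m^C$ that depends only on $r$, $m$, and $n\bmod m$.
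\end{lemma}

\begin{proof}
A coloring $\sigma$ defines a partition into the sets $V_i=\{v:\pi_r(\sigma(v))=i\}$, $i\in C_r$, and it can also be read as an array $a(v,i)=\sigma(v)(i)$. We have $c_{r+1}=\sigma$ if and only if $a$ is the degree array for this partition. Necessity is clear. For sufficiency, let $\sigma_s$ be the projection of $\sigma$ to $C_s$. Summing over the fibers of the projections shows, for every $s\le r$, that $\sigma_{s+1}(v)$ counts the neighbors of $v$ in the classes of $\sigma_s$. Induction on $s$ then gives $c_s=\sigma_s$ for all $s\le r+1$.

For this array, the sums in \eqref{eq:handshake} have the form $\sum_{c:\,\pi_r(c)=i}N(\sigma)_c\,c(j)$. So \eqref{eq:handshake} reads $L(N(\sigma))=0$, where $L$ is a fixed homomorphism from $\Z_m^C$ to a group of order $I$. Call $\sigma$ \emph{balanced} if it uses each color at least $n/(2|C|)$ times. For balanced $\sigma$, Lemma \ref{lem:array} gives
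\begin{equation}\label{eq:sigma}
\prob{c_{r+1}=\sigma}=
\begin{cases}
(1+o(1))Im^{-nJ}&\text{if }L(N(\sigma))=0,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Let $A_n$ be the set of vectors in $\Z_m^C$ with coordinate sum $n$, and put $\Omega_n=A_n\cap\ker L$. This set is nonempty, since it contains the vector that puts all $n$ vertices on the zero color. As $A_n$ is a coset of a subgroup, it follows that $|\Omega_n|\ge|A_n|/I$.

A coloring $\sigma$ chosen uniformly from all $m^{nJ}$ colorings is balanced whp. Its vector $N(\sigma)$ is a sum of $n$ independent uniformly chosen unit vectors. Every character that is not constant on the unit vectors has exponentially small mean at $N(\sigma)$, so $N(\sigma)$ is asymptotically uniform on $A_n$. Hence, by \eqref{eq:sigma}, for each $N\in\Omega_n$,
$$
\prob{c_{r+1}\text{ is balanced and }N(c_{r+1})=N}=(1+o(1))I/|A_n|.
$$
These probabilities are asymptotically equal, and their sum is at least $1-o(1)$. So $c_{r+1}$ is balanced whp, and $N(c_{r+1})$ is asymptotically uniform on $\Omega_n$.

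Finally, fix a balanced $\sigma$ with $L(N(\sigma))=0$, a vertex $v$, and a color. Expose the edges at $v$ first. The probability that $v$ has no neighbor, or no non-neighbor, in the corresponding class of $\sigma$ is $\exp(-\Omega(np(1-p)))=o(1/n)$. Given the edges at $v$, the event $c_{r+1}=\sigma$ prescribes the degree array of $\rg-v$, so it has probability $O(m^{-nJ})$ by Lemma \ref{lem:array}. Dividing by \eqref{eq:sigma} and taking the union bound shows that, given $c_{r+1}=\sigma$, the graph is typical with probability $1-o(1)$, uniformly in $\sigma$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:two}}

Consider typical graphs with one and the same vector $N(c_{r+1})$. We claim that, for $s\le r+1$, the truth at $v$ of a two-variable formula with at most one free variable and quantifier depth at most $s$ is a function of $c_s(v)$, and that this function is the same in all these graphs.

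The case $s=0$ is trivial. For the induction step, it suffices to consider a formula obtained by quantifying $y$ in a formula $\psi(x,y)$ of depth at most $s-1$. The formula $\psi$ is a Boolean combination of atoms and of formulas with at most one free variable. So the truth of $\psi(v,w)$ depends only on $c_{s-1}(v)$, on $c_{s-1}(w)$, and on whether $w$ is equal, adjacent, or non-adjacent to $v$.

By typicality, $v$ has neighbors and non-neighbors of every color $i\in C_{s-1}$, which settles the existential quantifier. The number of neighbors of color $i$ is $c_s(v)(i)$ modulo $m$. The number of non-neighbors of color $i$ modulo $m$ is then determined by $N(c_{r+1})$ and $c_s(v)$. This settles the modular quantifiers and proves the claim.

All colors occur in a typical graph. Therefore, on typical graphs, the truth value of a two-variable sentence of depth at most $r+1$ is a function of $N(c_{r+1})$. By Lemma \ref{lem:colors}, its probability converges along each residue class of $n$ to the proportion of $\Omega_n$ on which this function is true. This proportion is rational and does not depend on $p$. \qed

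\section{Conclusion and further questions}

Theorem \ref{thm:sparse} shows that counting modulo a prime power adds only one source of randomness to the Shelah--Spencer theory, namely finitely many uniform residues for each sentence. Theorem \ref{thm:two} gives a similar description for two variables and any modulus.

The main remaining problem is the one of Kolaitis and Kopparty on $\FOM6$ with arbitrarily many variables, which we leave open for both constant and vanishing $p$. Our proof of Lemma \ref{lem:rich} works for any modulus. What is missing is a replacement for Lemma \ref{lem:poly} when quantifiers with different prime moduli are nested. The method of Theorem \ref{thm:two} stops at two variables because it treats all residues as almost independent, while the residues attached to triples of vertices outnumber the edges.

{\L}uczak and Spencer \cite{LuczakS} also found edge probabilities near rational powers of $n$ for which the first-order zero-one law holds. It would be interesting to know whether the modular convergence law holds for those as well. One could also ask about the complexity of computing the limits, since the parameter $d$ in our proof grows very fast with the quantifier depth.

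\begin{thebibliography}{99}

\bibitem{BNS}
L.~Babai, N.~Nisan, and M.~Szegedy.
Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs.
\emph{J. Comput. System Sci.}, 45:204--232, 1992.

\bibitem{BeigelT}
R.~Beigel and J.~Tarui.
On ACC.
\emph{Comput. Complexity}, 4:350--366, 1994.

\bibitem{DKR}
B.~DeMarco, J.~Kahn, and A.~Redlich.
Modular statistics for subgraph counts in sparse random graphs.
\emph{Electron. J. Combin.}, 22(1), 2015.

\bibitem{Fagin}
R.~Fagin.
Probabilities on finite models.
\emph{J. Symbolic Logic}, 41:50--58, 1976.

\bibitem{GKLT}
Y.~V. Glebskii, D.~I. Kogan, M.~I. Liogon'kii, and V.~A. Talanov.
Range and degree of realizability of formulas in the restricted predicate calculus.
\emph{Cybernetics}, 5:142--154, 1969.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\emph{Random Graphs}.
Wiley, 2000.

\bibitem{KKVZ}
S.~Kiselev, A.~Kupavskii, O.~Verbitsky, and M.~Zhukovskii.
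On anti-stochastic properties of unlabeled graphs.
arXiv preprint, December 2021. Conference version in \emph{Proc. WG 2022}.

\bibitem{KolaitisK}
P.~G. Kolaitis and S.~Kopparty.
Random graphs and the parity quantifier.
\emph{J. ACM}, 60(5), 2013.

\bibitem{LuczakS}
T.~{\L}uczak and J.~Spencer.
When does the zero-one law hold?
\emph{J. Amer. Math. Soc.}, 4:451--468, 1991.

\bibitem{ShelahS}
S.~Shelah and J.~Spencer.
Zero-one laws for sparse random graphs.
\emph{J. Amer. Math. Soc.}, 1:97--115, 1988.

\bibitem{Spencer-b}
J.~Spencer.
\emph{The Strange Logic of Random Graphs}.
Springer, 2001.

\end{thebibliography}

\end{document}
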